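\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\let\phi\varphi
\let\epsilon\varepsilon
\let\le\leqslant
\let\ge\geqslant
\newcommand{\BF}{\mathbb{F}}
\newcommand{\oK}{{\overline{K}}}
\newcommand{\sep}{{\rm sep}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CR}{\mathcal{R}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\hgt}{ht}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Finding Endomorphisms of Drinfeld Modules\\ in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
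\maketitle

\begin{abstract}
Kuhn and Pink showed that the endomorphism ring of a Drinfeld module over a finitely generated field $K$ is computable. We find the homomorphisms between two Drinfeld modules, and decide whether the modules are isogenous, in deterministic polynomial time, both over $K$ and over~$\oK$. Only the transcendence degree of $K$ is held fixed: the rank, the coefficient ring, the field and its characteristic belong to the input. Over $\oK$ the answer is given in a form descended to~$K$, because its field of definition can have exponential degree. For endomorphisms in generic characteristic we also find a field of definition, a basis and a multiplication table in expected polynomial time. The deterministic algorithms extend to all Anderson motives.
\end{abstract}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

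How much work does it take to find all endomorphisms of a Drinfeld $A$-module $\phi$ over a finitely generated extension $K$ of~$\BF_q$?

\medskip
Kuhn and Pink \cite{KP} proved that a finite amount suffices, over $K$ as well as over an algebraic closure~$\oK$, and likewise for the homomorphisms to a second Drinfeld module~$\psi$. Their algorithm searches through increasing degrees until Frobenius elements certify that nothing is missing. It terminates by the Tate conjecture and by open image theorems, and no estimate for its running time is given. We show that a polynomial amount of work suffices.

This statement needs conventions for the input and for the output. The input consists of an equation for $K$ and of the elements $\phi_a,\psi_a\in K[\tau]$ for finitely many generators $a$ of~$A$, among them a non-constant element~$t$. All polynomials are written densely. We fix the transcendence degree of $K$ and nothing else. So the number of bit operations is to be polynomial in the rank, in the degrees of the coefficients and of the equation for~$K$, and in $\log q$, simultaneously.

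For the output there are two obstacles. First, every isogeny $u\colon\phi\to\psi$ may have a coefficient of exponential degree (Example \ref{ExCoeff}). We therefore record $u$ by its matrix on the Anderson motives, whose first row is the expansion of $u$ in powers of~$\phi_t$. Secondly, the field of definition of $\End_\oK(\phi)$ may have exponential degree over $K$ (Example \ref{ExField}). We therefore describe the homomorphisms over $\oK$ up to a given degree by a \emph{$K$-form}. This consists of matrices $w_1,\ldots,w_m$ over $K[t]$ and a matrix $B\in\GL_m(K)$, such that these homomorphisms are precisely the sums $\sum_j\xi_jw_j$ with $\xi_i^q=\sum_jB_{ij}\xi_j$.

\medskip
With these conventions our results are the following. They hold for every $A$, in generic and in special characteristic.
\begin{enumerate}
\item[(A)] In deterministic polynomial time one can find a basis of $\Hom_K(\phi,\psi)$ over $\BF_q[t]$, the action of $A$ on it, and a multiplication table of $\End_K(\phi)$ (Theorem \ref{HomK}).
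\item[(B)] In deterministic polynomial time one can find a $K$-form of a generating set of $\Hom_\oK(\phi,\psi)$, the rank of this module, and the degrees of an orthogonal basis. In particular one can decide whether $\phi$ and $\psi$ are isogenous over $\oK$ (Theorem \ref{HomKbar}).
\item[(C)] Let $g$ be the degree over $K$ of the field of definition of $\Hom_\oK(\phi,\psi)$. In expected time polynomial in $g$ and in the length of the input, one can construct an extension $K'$ containing that field, together with the data of (A) over~$K'$. For $\End_\oK(\phi)$ in generic characteristic this is expected polynomial time (Theorem \ref{Explicit}).
\item[(D)] Homomorphisms can be found, and isogeny decided, in deterministic polynomial time for arbitrary Anderson $A$-motives, over $K$ and over $\oK$ (Theorem \ref{Motives}).
\end{enumerate}
In (C) the output is always correct, and randomness serves only to factor polynomials over finite fields.

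\medskip
The proofs use neither Tate modules nor semisimplicity. Homomorphisms are the solutions of a system $b\,\sigma(v)=Cv$, where $v$ is a vector of polynomials in $t$ and $\sigma$ raises the coefficients to the $q$-th power. The coefficients of a solution over $K$ lie in an explicit finite set, so that (A) becomes linear algebra over $\BF_q[t]$. For solutions over $\oK$ there is no such set, and this is the main difficulty. Their span, however, descends to~$K$. Cartier operators preserve the descended space and lower degrees, so this space is spanned by small vectors which have finite orbits under the operators. The structure of finite algebras then shows that having a finite orbit is a linear condition of polynomial degree in~$t$. The result is an a priori bound for generators over~$\oK$, which involves neither $q$ nor the field of definition (Theorem \ref{Bound}). Finally, when $q$ is so large that $\sigma$ cannot be evaluated in polynomial time, the relevant spaces turn out to be defined over the constant field.

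\medskip
Over a finite field $K$, Wesolowski \cite{Wes} finds the homomorphisms of degree at most $n$ between Drinfeld $\BF_q[t]$-modules in time polynomial in $n$ and in the input. See also Garai and Papikian \cite{GP} for endomorphism rings over finite fields, and Caruso and Leudi\`ere \cite{CL} for the algorithmic use of motives. Over global fields of generic characteristic, David and Denis \cite{DD} bound the degree of a minimal isogeny. For fixed $q$ and fixed rank their bound is much smaller than that of Theorem \ref{Bound}, whose purpose is to be polynomial in all parameters at once.

The idea of confining the $K$-rational solutions of a Frobenius difference equation to a finite dimensional space is known. It was used to find linear relations between points by Chang, Papanikolas and Yu \cite{CPY}, Chen \cite{Chen}, and Chen, Huang and Namoijam \cite{CHN}. The contraction by Cartier operators is the mechanism of Christol's theorem \cite{Chr}, \cite{ABC} and of Anderson's trace formula \cite{And2}. Orthogonal bases, and the observation that reaching the full rank is enough, are taken from \cite[\S5]{KP}.

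\medskip
Two things are not achieved here. When $\End_\oK(\phi)$ is non-commutative and $g$ is exponentially large, we obtain in polynomial time its $K$-form, its rank and its center, but no multiplication table over $\BF_q[t]$. Also, we do not study the complexity of the description of Galois images in \cite{KP}. No attempt has been made to optimize exponents.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Homomorphisms and Frobenius systems}
\label{Systems}

This section collects standard facts in the form that we need. A general reference is Goss \cite{Goss}.

\medskip
{\bf Basics:} Let $A$ be the ring of functions on an irreducible smooth projective curve over $\BF_q$ that are regular away from one closed point, and fix a non-constant $t\in A$. Let $K$ be finitely generated over $\BF_q$, with separable and algebraic closures $K^\sep\subset\oK$. In $K[\tau]$ we have $\tau c=c^q\tau$, and Drinfeld modules are $\BF_q$-algebra homomorphisms. Taking for $q$ the characteristic $p$ gives the setting of \cite{KP}. Let $\sigma$ be the endomorphism of $\oK(t)$ which fixes $t$ and is the $q$-th power map on~$\oK$. It acts on matrices entry by entry.

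\medskip
{\bf Orthogonal bases:} Let $H$ be an $\BF_q[t]$-module which is an increasing union of $\BF_q$-subspaces $H_{\le d}$, with $H_{\le d}=0$ for $d<0$. Assume that $t$ raises the degree of every non-zero element by the same amount $\rho\ge1$. For every $d$ choose representatives of a basis of
\begin{equation}\label{Orth}
H_{\le d}\big/\bigl(H_{\le d-1}+tH_{\le d-\rho}\bigr).
\end{equation}
The associated graded module of $H$ is torsion free, hence free on the classes of these elements~$u_i$. So the $u_i$ form a basis of $H$ which is \emph{orthogonal}, that is, $\deg(\sum a_iu_i)=\max\deg(a_iu_i)$ for all $a_i\in\BF_q[t]$. Suppose that $H$ has finite rank. Then
\begin{equation}\label{Count}
\#\{i\mid \deg u_i\le d\}\ =\ \dim_{\BF_q}H_{\le d}-\dim_{\BF_q}H_{\le d-\rho}.
\end{equation}
Moreover $H_{\le d}$ generates the same submodule as the $u_i$ of degree $\le d$. If this submodule has full rank, it is therefore equal to~$H$.

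\medskip
{\bf Frobenius systems:} A \emph{Frobenius system} over $K$ is a system of equations
\begin{equation}\label{Sys}
b\,\sigma(v)=Cv,\qquad Lv=0
\end{equation}
for a column vector $v$ of length~$N$. Here $b\in K[t]$ is non-zero, $C$ is an $N\times N$-matrix over $K[t]$ with $\det C\ne0$, and $L$ is any matrix over $K[t]$ with $N$ columns. Put $\Theta:=b^{-1}C$. For $K\subset K'\subset\oK$ let $\Sol(K')$ be the $\BF_q[t]$-module of solutions in $K'[t]^N$, and put $\Sol:=\Sol(\oK)$. For sets of vectors, a subscript $\le n$ refers to the degree in~$t$.

\begin{Prop}\label{SolBasic}
\begin{enumerate}
\item[(a)] We have $\Sol=\Sol(K^\sep)$.
\item[(b)] Solutions which are linearly independent over $\BF_q$, respectively over $\BF_q[t]$, are linearly independent over $\oK$, respectively over $\oK(t)$.
\item[(c)] The module $\Sol(K')$ is free of rank $\le N$. If $\Sol(K')_{\le n}$ generates a submodule of full rank, it generates $\Sol(K')$.
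\end{enumerate}
\end{Prop}

\begin{proof}
Let $K_1$ be generated over $K$ by the coefficients of a solution~$v$. From $v=\Theta^{-1}\sigma(v)$ we get $K_1=K\cdot K_1^q$, whence (a). For (b) take a shortest relation $\sum c_iv_i=0$, with $c_1=1$. Applying $\Theta^{-1}\sigma$ gives $\sum\sigma(c_i)v_i=0$. Thus all $c_i$ are fixed by~$\sigma$, so they lie in $\BF_q$, respectively in $\BF_q(t)$. Part (c) follows from (b) and the preceding paragraph with $\rho=1$.
\end{proof}

{\bf Descent:} We call a finite dimensional $K$-subspace $W\subset K[t]^N$ \emph{stable} if $LW=0$ and $\Theta W\subset K\sigma(W)$, where $K\sigma(W)$ is the $K$-span of $\sigma(W)$. The inclusion is then an equality for reasons of dimension. Sums of stable subspaces are stable. So any finite dimensional $K$-subspace $U\subset K[t]^N$ contains a largest stable subspace $W(U)$. For a basis $w_1,\ldots,w_m$ of $W(U)$ define $B\in\GL_m(K)$ by $\Theta w_j=\sum_iB_{ij}\sigma(w_i)$. The following is a version of Lang's theorem \cite{Lang}.

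\begin{Prop}\label{Descent}
The set $\Sol\cap\,\oK U$ consists of the vectors $\sum_j\xi_jw_j$ with $\sigma(\xi)=B\xi$. It has dimension $m$ over $\BF_q$ and the same $\oK$-span as $W(U)$.
\end{Prop}

\begin{proof}
The $K^\sep$-span of $\Sol\cap\,\oK U$ is Galois invariant, so it is spanned by a $K$-subspace of~$U$. This subspace is stable, because stability can be checked after extending scalars. Hence $\Sol\cap\,\oK U\subset\oK W(U)$. A vector $\sum\xi_jw_j$ is a solution if and only if $\sigma(\xi)=B\xi$. These equations define a finite scheme of degree~$q^m$, which is \'etale because $B$ is invertible. So there are $q^m$ solutions, and Proposition \ref{SolBasic} (b) finishes the proof.
\end{proof}

\begin{Def}
We call $(w_1,\ldots,w_m;B)$ a \emph{$K$-form} of $\Sol\cap\,\oK U$.
\end{Def}

{\bf Motives:} Let $\phi$ and $\psi$ be Drinfeld $A$-modules over $K$ with the same characteristic homomorphism. Put $r:=\deg_\tau\phi_t$ and $r':=\deg_\tau\psi_t$. Following Anderson \cite{And1}, let $M(\phi)$ be $K'[\tau]$, with $K'[\tau]$ acting from the left and $t$ acting as right multiplication by~$\phi_t$. By right division it is free over $K'[t]$ with basis $1,\tau,\ldots,\tau^{r-1}$. Let $\Phi$ be the matrix whose rows are the coordinates of $\tau,\ldots,\tau^r$. If $\phi_t=\sum\gamma_i\tau^i$, this is the companion matrix with last row $\gamma_r^{-1}(t-\gamma_0,-\gamma_1,\ldots,-\gamma_{r-1})$. In particular $\det\Phi\ne0$. Define $\Psi$ in the same way for~$\psi$.

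The maps $M(\psi)\to M(\phi)$ that are linear over $K'[\tau]$ and over $K'[t]$ are the right multiplications by the elements $u\in K'[\tau]$ with $u\phi_t=\psi_tu$. Let $P_u$ be the $r'\times r$-matrix whose rows are the coordinates of $u,\tau u,\ldots,\tau^{r'-1}u$. Composition of homomorphisms corresponds to multiplication of matrices. Thus $u\mapsto P_u$ identifies the $\BF_q[t]$-module $\Hom_{K'}(\phi,\psi)$ with the module of matrices $P$ over $K'[t]$ satisfying
\begin{equation}\label{HomSys}
\sigma(P)=\Psi P\Phi^{-1},\qquad P_{\psi_a}P=PP_{\phi_a}\quad\text{for all given generators $a$ of $A$.}
\end{equation}
After clearing denominators this is a Frobenius system with $N=rr'$. If the first row of $P_u$ is $(\sum_jc_{ij}t^j)_{0\le i<r}$, then
\begin{equation}\label{Expand}
u=\sum_{i,j}c_{ij}\tau^i\phi_t^j,\qquad \deg_\tau u=\max\{i+rj\mid c_{ij}\ne0\}.
\end{equation}
The same formula applied to the other rows shows that $\deg_tP_u\le\deg_\tau u+r'$.

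%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Computational prerequisites}
\label{Comp}

{\bf The input:} We fix an integer $e\ge0$. The field $K$, of transcendence degree~$e$, is given as
$$K=\Quot(R),\qquad R=k[X_0,\ldots,X_e]/(f),$$
where $k\supset\BF_q$ is an explicit finite field and $f$ is absolutely irreducible. Every finitely generated field of transcendence degree $e$ over $\BF_q$ has such a presentation, with $k$ its field of constants. We number the variables so that $f':=\partial f/\partial X_0\ne0$. Then $K$ is finite and separable over $k(x)$, where $x:=(X_1,\ldots,X_e)$.

Elements of $K$ are given as quotients of polynomials. Polynomials in $X_i$, $t$ or $\tau$ are given by listing all their coefficients up to the total degree. Let $s$ be the bit length of the input. \emph{Polynomial} means bounded by a polynomial in $s$ which depends only on~$e$. Algorithms are deterministic unless we say otherwise.

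\medskip
{\bf Linear algebra:} Let $R_m\subset R$ be the image of the polynomials of degree $\le m$. Its dimension over $k$ is at most $(m+1)^{e+1}$, and division by $f$ in a graded monomial order provides a basis and coordinates. Linear algebra over $K$ reduces to linear algebra over $k(x)$. Since $e$ is fixed, this takes polynomial time by fraction free elimination \cite{Bar}. The same holds over $K(t)$. Note that $\sigma^{\pm1}$ can be evaluated on $k$ in polynomial time, whereas $\sigma$ multiplies degrees in $K$ by~$q$.

\medskip
{\bf Specialization:} For polynomially bounded~$\Delta$, an extension $k_1$ of $k$ with more than $\Delta$ elements is either $k$ itself or can be found by exhaustive search. A non-zero polynomial of degree $\le\Delta$ does not vanish on all of a grid with $\Delta+1$ values in each coordinate. So for any non-zero $c\in R$ we can find a point $x_0\in k_1^e$ where neither the leading coefficient of $f$ in $X_0$ nor the resultant of $f$ and $c$ with respect to $X_0$ vanishes. This gives, in polynomial time, a homomorphism to a non-zero finite ring
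\begin{equation}\label{Spec}
R[1/c]\longrightarrow\overline R:=k_1[X_0]/(f(X_0,x_0)).
\end{equation}

\medskip
{\bf Cited algorithms:} The following facts are needed only in Sections \ref{Fields} and \ref{Compare}. Univariate polynomials over finite fields can be factored in expected polynomial time, and deterministically in time polynomial in $s$ and $p$ (Berlekamp \cite{Ber}). The construction of an extension of a finite field of given degree reduces to such factorizations (Shoup \cite{Sho}). Absolute irreducibility of a polynomial in $e+1$ variables over a finite field can be tested in polynomial time (Kaltofen \cite{Kal}). So can the isomorphy of two finite dimensional modules over an algebra over a finite field, given by the matrices of a set of generators (Brooksbank and Luks \cite{BL}).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Bounding coefficients}
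\label{Coeffs}

We fix a Frobenius system (\ref{Sys}). After clearing denominators there are polynomially bounded integers $h\ge\deg f$ and $\delta$ such that $b$ and the entries of $C$ and $L$ lie in $R_h[t]_{\le\delta}$. Choose a non-zero coefficient $b_0$ of $b$ and put
$$\epsilon:=f'b_0\ \in\ R_{2h}\smallsetminus\{0\}.$$
For a non-archimedean absolute value on~$K$, possibly trivial, write $\|X\|:=\max(1,|X_0|,\ldots,|X_e|)$. The absolute value of a polynomial in~$t$, or of a vector of such, is the maximum over its coefficients. By Gauss's lemma it is multiplicative on $K[t]$.

\begin{Lem}\label{Conductor}
Let $z\in K$ and $m\ge0$.
\begin{enumerate}
\item[(a)] If $|z|\le\|X\|^m$ for all such absolute values, then $f'z\in R_{m+h}$.
\item[(b)] If $z^j$ is a quotient of two elements of $R_m$ for some $j>mh$, then $z\in k$.
\end{enumerate}
\end{Lem}

\begin{proof}
(a) The ring $\hat R:=\bigoplus_iR_iT^i\subset K[T]$ is generated by $T,X_0T,\ldots,X_eT$. The only relation is the homogenization $\hat f$ of~$f$. An absolute value on $K(T)$ which is $\le1$ on $\hat R$ satisfies $|T|\cdot\|X\|\le1$ and hence $|zT^m|\le1$. So $zT^m$ is integral over~$\hat R$.

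We claim that the partial derivatives of $\hat f$ multiply the normalization of $\hat R$ into~$\hat R$. This can be checked over~$\bar k$. For a vector $y$ with $\hat f(y)\ne0$, choose linear coordinates in which $y$ is the first basis vector. Then $\hat f$ is monic in the first coordinate up to a constant factor. By Euler's lemma on the conductor \cite[\S12.1]{HS}, the derivative of $\hat f$ in the direction $y$ has the required property. Such vectors $y$ span $\bar k^{e+2}$, which proves the claim. One of the partial derivatives is $f'T^{\deg f-1}$, so (a) follows.

(b) We may assume that $e\ge1$ and $z\ne0$. On the normalization of the projective hypersurface $\hat f=0$, the divisor of zeros of $z^j$ has degree $\le m\deg f<j$ with respect to $\mathcal O(1)$. It is also divisible by~$j$. Hence $z$ has no zeros and is constant.
\end{proof}

\begin{Prop}\label{Rational}
\begin{enumerate}
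\item[(a)] If $v\in R_m[t]^N$ and $\Theta v\in K[t]^N$, then $\epsilon\Theta v\in R_{m+2h}[t]^N$.
\item[(b)] If $v\in\Sol(K)$, then $\epsilon v\in R_{2h}[t]^N$. If moreover $q>2h^2+1$, then $v\in k[t]^N$.
\end{enumerate}
\end{Prop}

\begin{proof}
In (a) we have $|b_0\Theta v|\le|b|\,|\Theta v|=|Cv|\le\|X\|^{m+h}$, so Lemma \ref{Conductor} (a) applies.

In (b) the equation gives $|b_0|\,|v|^{q-1}\le\|X\|^h$. Multiplying by $|b_0|^{q-2}\le\|X\|^{h(q-2)}$ we find that $|b_0v|\le\|X\|^h$, whence the first assertion. The former inequality also shows that $\epsilon z^{q-1}\in R_{2h}$ for each coefficient $z$ of~$v$. The second assertion thus follows from Lemma \ref{Conductor} (b).
\end{proof}

{\bf Cartier operators:} We use the description of these operators on a hypersurface that goes back to Fedder \cite{Fed}. Let $\alpha$ run through $\{0,\ldots,q-1\}^{e+1}$. Since $k$ is perfect, for any $y\in k[X_0,\ldots,X_e]$ there are unique polynomials $\Lambda_\alpha(y)$ with
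$$f^{q-1}y\ =\ \sum_\alpha X^\alpha\Lambda_\alpha(y)^q.$$
The maps $\Lambda_\alpha$ are additive and satisfy $\Lambda_\alpha(c^qy)=c\Lambda_\alpha(y)$. All $\Lambda_\alpha(y)$ are divisible by $f$ if and only if $f^q$ divides $f^{q-1}y$, that is, if and only if $f$ divides~$y$. So the $\Lambda_\alpha$ induce maps on~$R$. They extend to $K$ by $\Lambda_\alpha(y/c^q):=\Lambda_\alpha(y)/c$, with the same rules, and their common kernel in $K$ is zero. Comparing degrees gives
\begin{equation}\label{Contract}
\Lambda_\alpha(R_{m+2h})\ \subset\ R_{h+\lfloor(m+h)/q\rfloor}\ \subset\ R_{\lfloor(m+3h)/2\rfloor}.
\end{equation}
We let $\Lambda_\alpha$ act on $K[t]^N$ through the coefficients.

\begin{Lem}\label{Criterion}
Let $U\subset K[t]^N$ be a finite dimensional $K$-subspace and $w\in K[t]^N$. Then $w\in K\sigma(U)$ if and only if $\Lambda_\alpha(w)\in U$ for all~$\alpha$.
\end{Lem}

\begin{proof}
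One direction follows from $\Lambda_\alpha(c\,\sigma(u))=\Lambda_\alpha(c)u$. For the other, view $U$ and $w$ inside a coordinate space $K[t]^N_{\le n}$, and let $\lambda$ be a row vector annihilating~$U$. Then $\Lambda_\alpha(\sigma(\lambda)w)=\lambda\Lambda_\alpha(w)=0$ for all~$\alpha$, and so $\sigma(\lambda)w=0$. The vectors $\sigma(\lambda)$ span the annihilator of $K\sigma(U)$.
\end{proof}

Now consider the $K[t]$-module $\CD:=\{v\in K[t]^N\mid Lv=0,\ \Theta v\in K[t]^N\}$ and the $\BF_q[t]$-linear maps
$$\Gamma_\alpha\colon\ \CD\to K[t]^N,\quad v\mapsto\Lambda_\alpha(\epsilon\Theta v).$$
We call an $\BF_q$-subspace $S\subset\CD$ \emph{closed} if $\Gamma_\alpha(S)\subset S$ for all~$\alpha$. By Lemma \ref{Criterion}, stable subspaces are closed, and the $K$-span of a finite closed subspace is stable.

\begin{Prop}\label{Span}
Let $W$ be a stable subspace.
\begin{enumerate}
\item[(a)] The finite space $W\cap R_{3h}[t]^N$ is closed and spans $W$ over~$K$.
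\item[(b)] If $q>5h^2\dim_KW$, then $W\cap k[t]^N$ spans $W$ over~$K$.
\end{enumerate}
\end{Prop}

\begin{proof}
By Proposition \ref{Rational} (a) and (\ref{Contract}), each $\Gamma_\alpha$ maps $W\cap R_m[t]^N$ into $W\cap R_{\lfloor(m+3h)/2\rfloor}[t]^N$. For $m=3h$ this shows closedness.

For large $m$ the set $W\cap R_m[t]^N$ spans~$W$. Let $W'\subset W$ be the $K$-span of its images under all~$\Gamma_\alpha$. Lemma \ref{Criterion} gives $\Theta W\subset K\sigma(W')$. As $\Theta$ is injective, this forces $W'=W$. So we can decrease $m$ as long as $m>3h$, which proves (a).

It follows that $K\sigma(W)=\Theta W$ is spanned by vectors in $R_{5h}[t]^N$. With $d:=\dim_KW$, the coefficients of its reduced echelon basis are therefore quotients of minors lying in $R_{5hd}$. But they are the $q$-th powers of the coefficients of the reduced echelon basis of~$W$. If $q>5h^2d$, the latter lie in $k$ by Lemma \ref{Conductor} (b).
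\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Bounding degrees}
\label{Degrees}

We keep the notation of Section \ref{Coeffs} and put
$$F:=\BF_q(t),\qquad D:=N\,[k:\BF_q]\,(5h+1)^{e+1}\ \ge\ \dim_{\BF_q}R_{5h}^N.$$
A \emph{word} in a family of operators is a finite product of them, possibly empty.

\begin{Lem}\label{Words}
Suppose that a family of endomorphisms of an $F$-vector space $Y$ of dimension $\le D$ generates a finite $\BF_q$-algebra~$\CR$. Then every word of length $D^3$ acts on $Y$ as an $\BF_q$-linear combination of shorter words.
\end{Lem}

\begin{proof}
The radical $J$ of $\CR$ is nilpotent. So the $F$-subspaces $J^iY$ decrease strictly until they vanish, and $J^D=0$. The annihilator in $\CR$ of $Y':=\bigoplus_iJ^iY/J^{i+1}Y$ is a nilpotent ideal containing~$J$. Hence $\CR/J$ acts faithfully on~$Y'$. Now $\CR/J$ is a product of matrix algebras over finite fields. Each factor remains simple after tensoring with~$F$, because $\BF_q$ is algebraically closed in~$F$. Therefore $(\CR/J)\otimes_{\BF_q}F$ embeds into $\End_F(Y')$, and $\dim_{\BF_q}\CR/J\le D^2$.

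The span in $\CR/J$ of the words of length $\le j$ grows strictly with $j$ until it is everything. So for each word $\omega$ of length $D^2$ there is an $\BF_q$-linear combination $\omega'$ of shorter words with $\omega-\omega'\in J$. Write a word of length $D^3$ as $\omega_1\cdots\omega_D$ with factors of length~$D^2$. Then $(\omega_1-\omega_1')\cdots(\omega_D-\omega_D')=0$ is a relation of the desired kind.
\end{proof}

\begin{Thm}\label{Bound}
The module $\Sol(K)$ is generated by elements of degree $\le\delta D$, and the module $\Sol=\Sol(\oK)$ is generated by elements of degree $\le n_0:=2\delta D^5$.
\end{Thm}

\begin{proof}
Choose $\BF_q$-bases of the spaces $R_m^N$, and use them as $F$-bases of $V_m:=R_m^N\otimes_{\BF_q}F\subset K(t)^N$. We say that a linear map has degree $\le d$ if its matrix in such bases has entries in $\BF_q[t]_{\le d}$. By Cramer's rule, the kernel of a map of degree $\le d$ on a space of dimension $\le D$ has a basis of polynomial vectors of degree $\le(D-1)d$. This is so for any number of equations.

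By Proposition \ref{Rational} (b), the module $\epsilon\Sol(K)$ is the kernel of the map
\begin{equation}\label{RatMap}
y\ \longmapsto\ \bigl(b\,\sigma(y)-\epsilon^{q-1}Cy,\ Ly\bigr)
\end{equation}
on $R_{2h}[t]^N$. This map is $\BF_q[t]$-linear of degree $\le\delta$. With Proposition \ref{SolBasic} (c) this proves the first assertion. We prove the second in three steps.

\medskip{\it Step 1: Extending the operators:}
Multiplication by $b$ is an injective map $V_{5h}\to V_{6h}$ of degree $\le\delta$. Let $a\in\BF_q[t]$ be a non-zero maximal minor of its matrix, so that $\deg a\le D\delta$. There is a map $\beta\colon V_{6h}\to V_{5h}$ of degree $\le(D-1)\delta$ with $\beta(bw)=aw$ for all $w\in V_{5h}$. For $v\in V_{3h}$ put
$$G(v):=\beta(\epsilon Cv),\qquad H(v):=b\,G(v)-a\epsilon Cv.$$
These maps have degrees $\le D\delta$ and $\le(D+1)\delta$. We have $H(v)=0$ if and only if $\epsilon\Theta v=a^{-1}G(v)$. By Proposition \ref{Rational} (a) this holds for all $v\in\CD\cap R_{3h}[t]^N$. Also $\Lambda_\alpha$ induces a map $V_{5h}\to V_{3h}$ of degree $\le0$ by (\ref{Contract}). Thus $a^{-1}\Lambda_\alpha\circ G$ is an endomorphism of $V_{3h}$ which agrees with $\Gamma_\alpha$ on $\CD\cap R_{3h}[t]^N$. We denote it again by~$\Gamma_\alpha$. For a word $\omega$ of length $\le j$ in these endomorphisms, $a^j\omega$ has degree $\le jD\delta$.

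\medskip{\it Step 2: Equations for the finite orbits:}
Put $W_n:=W(K[t]^N_{\le n})$ and $S_n:=W_n\cap R_{3h}[t]^N$. Let $Y\subset V_{3h}$ be the $F$-span of the union of the increasing sequence~$S_n$. It is spanned by a single~$S_n$, which is finite and closed. So the $\Gamma_\alpha$ preserve $Y$ and generate a finite algebra of endomorphisms of it. Put $\ell:=D^3$. By Lemma \ref{Words}, for every word $\omega$ of length $\ell$ we can choose an $\BF_q$-linear combination $\omega'$ of shorter words such that $\omega-\omega'$ vanishes on~$Y$.

Let $Z_0\subset V_{3h}$ be the common kernel of $H$, of $L$, and of all these $\omega-\omega'$. Let $Z_j$ be the set of vectors that are mapped into $Z_0$ by all words of length $\le j$. Then $Z_{j+1}=Z_0\cap\bigcap_\alpha\Gamma_\alpha^{-1}(Z_j)$, so this decreasing sequence is constant from $j=D$ on. Hence $Z:=Z_D$ is preserved by all~$\Gamma_\alpha$, and it contains~$Y$. After multiplication by powers of~$a$, its equations have degree $\le(\ell+D)D\delta\le2D^4\delta$. So $Z$ has a basis consisting of vectors in $R_{3h}[t]^N$ of degree $\le2(D-1)D^4\delta$.

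\medskip{\it Step 3: Clearing denominators:}
Let $v$ be one of these basis vectors, and let $S\subset Z$ be the $\BF_q$-span of the vectors $\omega(a^\ell v)$ for all words~$\omega$. The chosen relations hold on~$Z$, so words of length $<\ell$ suffice to span~$S$. Consequently every $y\in S$ lies in $a\cdot R_{3h}[t]^N$ and has degree at most
$$2(D-1)D^4\delta+\ell D\delta\ \le\ n_0.$$
Since $H(y)=0$, the vector $\epsilon\Theta y=G(a^{-1}y)$ is polynomial. As also $Ly=0$, we have $S\subset\CD$. Thus $S$ is finite and closed, so its $K$-span is stable, and $a^\ell v\in W_{n_0}$.

This shows that $Y\subset Z\subset K(t)W_{n_0}$. By Proposition \ref{Span} (a), all $W_n$ lie in $K(t)W_{n_0}$. By Proposition \ref{Descent}, every solution then lies in the $\oK(t)$-span of $\Sol_{\le n_0}$. We conclude with Proposition \ref{SolBasic} (b) and (c).
\end{proof}

The relations of Step 2 serve only to prove the bound. The algorithms never compute them.

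%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main algorithms}
\label{Main}

We first treat an arbitrary Frobenius system and then return to Drinfeld modules.

\begin{Prop}\label{Solve}
Let $U\subset K[t]^N_{\le n}$ be a subspace defined by the vanishing of some of the coefficients. In time polynomial in $s$ and $n$ one can find an $\BF_q$-basis of $\Sol(K)\cap U$ and a $K$-form of $\Sol\cap\,\oK U$.
\end{Prop}

\begin{proof}
{\it Case $q\le5h^2N(n+1)$:}
Here $q$ is polynomially bounded, so we can evaluate $\sigma$ and all $q^{e+1}$ maps~$\Lambda_\alpha$. We obtain $\epsilon(\Sol(K)\cap U)$ as the kernel of (\ref{RatMap}) on $U\cap R_{2h}[t]^N$.

Next put $S^0:=\CD\cap U\cap R_{3h}[t]^N$. By Proposition \ref{Rational} (a) we find this space, and the map $\epsilon\Theta$ on it, by solving the $\BF_q$-linear equations $Lv=0$ and $bw=\epsilon Cv$ for $v\in U\cap R_{3h}[t]^N$ and $w\in R_{5h}[t]^N_{\le n+\delta}$. Then we compute
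\begin{equation}\label{Iterate}
S^{i+1}:=\{v\in S^i\mid\Gamma_\alpha(v)\in S^i\text{ for all }\alpha\}
\end{equation}
until the sequence becomes constant. This takes at most $(n+1)D$ steps of linear algebra over~$\BF_q$. The limit $S$ is the largest closed subspace of~$S^0$. Its $K$-span is stable and hence contained in $W(U)$. By Proposition \ref{Span} (a) it is equal to $W(U)$. Linear algebra over $K$ now selects a basis $w_1,\ldots,w_m$ from a basis of $S$ and yields~$B$.

\medskip{\it Case $q>5h^2N(n+1)$:}
By Proposition \ref{Rational} (b) we find $\Sol(K)\cap U$ by solving (\ref{Sys}) in $U\cap k[t]^N$. This is an $\BF_q$-linear problem which involves $\sigma$ only on~$k$.

Compute the $k$-space $S^0:=\CD\cap U\cap k[t]^N$ as above, and choose a $k$-basis $(y_j)$ of $R_{2h}$. For $v\in S^0$ write
$$\epsilon\Theta v=\sum_jy_j\,\sigma(\Gamma'_jv)\qquad\text{with }\Gamma'_jv\in k[t]^N.$$
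The maps $\Gamma_j'$ are $\sigma^{-1}$-linear over~$k$. For a $k$-subspace $S\subset k[t]^N$ we have $\Theta v\in K\sigma(S)$ if and only if all $\Gamma'_jv$ lie in~$S$. So the iteration (\ref{Iterate}), with the $\Gamma_j'$ in place of the~$\Gamma_\alpha$, produces the largest $k$-subspace of $U\cap k[t]^N$ whose $K$-span is stable. By Proposition \ref{Span} (b) this span is $W(U)$. We finish as before, and again $\sigma$ is applied only to constants.
\end{proof}

\begin{Thm}\label{SolveAll}
For any Frobenius system one can find in polynomial time a basis of $\Sol(K)$, a $K$-form of a generating set of $\Sol$, and the rank of~$\Sol$.
\end{Thm}

\begin{proof}
Apply Proposition \ref{Solve} to $U=K[t]^N_{\le n}$ for all $n\le n_0$. The assertions follow from Theorem \ref{Bound} together with (\ref{Orth}), (\ref{Count}) and Proposition \ref{Descent}.
\end{proof}

To write down the system (\ref{HomSys}) we need the matrices $P_{\phi_a}$ and $P_{\psi_a}$. Right division in $K[\tau]$ could create intermediate results of exponential degree, so we proceed differently.

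\begin{Prop}\label{Convert}
Given $u\in K[\tau]$ with $u\phi_t=\psi_tu$, one can find $P_u$ in polynomial time.
\end{Prop}

\begin{proof}
Apply Proposition \ref{Solve} to the system $\sigma(P)=\Psi P\Phi^{-1}$ with $n=\deg_\tau u+r'$. This gives matrices $P_{u_1},\ldots,P_{u_m}$, linearly independent over~$\BF_q$, such that $u=\sum\lambda_iu_i$ with unknown $\lambda_i\in\BF_q$. Choose $c\in R\smallsetminus\{0\}$ such that $R[1/c]$ contains the coefficients of these matrices and of $u$, $\phi_t$, $\psi_t$, as well as the inverses of the leading coefficients $\gamma$ of $\phi_t$ and $\gamma'$ of~$\psi_t$. By (\ref{Expand}) the $u_i$ lie in $R[1/c][\tau]$. The same formula, evaluated over the finite ring $\overline R$ of (\ref{Spec}), computes their images in $\overline R[\tau]$ in polynomial time.

If a non-zero $\BF_q$-linear combination of the $u_i$ has leading term $y\tau^d$, then $y\gamma^{q^d}=\gamma'y^{q^{r'}}$. So $y$ is a unit of $R[1/c]$ and does not map to zero. The images of the $u_i$ are therefore linearly independent, and the $\lambda_i$ can be read off in $\overline R[\tau]$.
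\end{proof}

From now on homomorphisms are output as matrices. Degrees and orthogonality refer to $\deg_\tau$, for which $\rho=r$.

\begin{Thm}\label{HomK}
For Drinfeld $A$-modules $\phi$ and $\psi$ over $K$ one can, in polynomial time,
\begin{enumerate}
\item[(a)] find an orthogonal basis of $\Hom_K(\phi,\psi)$ over $\BF_q[t]$, and so decide whether $\phi$ and $\psi$ are isogenous over~$K$;
\item[(b)] find the coordinates of any homomorphism, given by its matrix or as an element of $K[\tau]$;
\item[(c)] find the action of the generators of $A$ on this basis and, if $\phi=\psi$, its multiplication table.
\end{enumerate}
\end{Thm}

\begin{proof}
Proposition \ref{Convert} provides the system (\ref{HomSys}). By (\ref{Expand}), the homomorphisms of degree $\le d$ are the solutions in the space $U_d$ of those matrices of degree $\le d+r'$ whose first row satisfies $c_{ij}=0$ for $i+rj>d$. By Theorem \ref{Bound}, the homomorphisms of degree $\le d_0:=r(n_0+1)$ generate, over $K$ as well as over~$\oK$. Apply Proposition \ref{Solve} to $U_d$ for all $d\le d_0$ and use (\ref{Orth}). This proves (a).

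In (b) we may assume by Proposition \ref{Convert} that the matrix is given. Orthogonality bounds the degrees of its coordinates, so these are found by linear algebra over~$\BF_q$. For (c) apply (b) to products of matrices.
\end{proof}

\begin{Thm}\label{HomKbar}
For Drinfeld $A$-modules $\phi$ and $\psi$ over $K$ one can, in polynomial time,
\begin{enumerate}
\item[(a)] find an integer $d_0$ such that $\Hom_\oK(\phi,\psi)$ is generated by its elements of degree $\le d_0$, and for each $d\le d_0$ a $K$-form of the set of its elements of degree $\le d$;
\item[(b)] find the rank of $\Hom_\oK(\phi,\psi)$ over $\BF_q[t]$ and the degrees of an orthogonal basis;
\item[(c)] decide whether $\phi$ and $\psi$ are isogenous over $\oK$ and, if so, find the least degree of an isogeny;
\item[(d)] decide whether $\End_\oK(\phi)$ is commutative.
\end{enumerate}
\end{Thm}

\begin{proof}
For (a) apply Proposition \ref{Solve} to the spaces $U_d$ of the preceding proof. By Proposition \ref{Descent} the sizes of the $K$-forms are the dimensions occurring in (\ref{Count}). This gives (b), and (c) follows. In the case $\phi=\psi$, the matrices $w_j$ for $d=d_0$ have the same $\oK$-span as a generating set of $\End_\oK(\phi)$. So the ring is commutative if and only if they commute.
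\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Fields of definition}
\label{Fields}

The \emph{field of definition} of $\Sol$ is the field $K_0$ generated over $K$ by the coefficients of all solutions. It is finite and Galois over~$K$. In this section algorithms may call a subroutine that factors univariate polynomials over finite fields. The time bounds are thus expected times in general, and they hold deterministically when $p$ is fixed.

\begin{Prop}\label{Split}
Put $g:=[K_0:K]$. In time polynomial in $s$ and $g$ one can find a finite separable extension $K'$ of~$K$, presented as in Section \ref{Comp}, with $\Sol(K')=\Sol$. The number $g$ need not be known in advance.
\end{Prop}

\begin{proof}
Take a $K$-form $(w_1,\ldots,w_m;B)$ of a generating set. Then $K_0$ is generated by the coordinates of the solutions of $\sigma(\xi)=B\xi$.

\medskip{\it Step 1: Power series:}
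Let $c$ be the product of $f'$ and of the denominators of $B$ and~$B^{-1}$. From (\ref{Spec}) and a factorization we get a homomorphism from $R[1/c]$ to a finite field~$k_0$. By Hensel's lemma it lifts to an embedding into $k_0[[z]]$, where $z:=x-x_0$. Any solution of $\sigma(\xi)=B(0)\xi$ over an extension $k_1$ of $k_0$ lifts uniquely to a solution over $k_1[[z]]$, as the limit of the iteration $\xi\mapsto B^{-1}\sigma(\xi)$. So all $q^m$ solutions lie in $\bar k[[z]]^m$, and we may view $K_0$ inside $\Quot(\bar k[[z]])$.

The Frobenius of $\bar k/k_0$ induces an element of $\Gal(K_0/K)$. Hence all solutions are defined over some $k_1$ with $[k_1:k_0]\le g$. We find this field by trying the degrees in turn and solving $\sigma(\xi)=B(0)\xi$, which is linear over~$\BF_q$. Let $\eta_1,\ldots,\eta_{m^2}\in k_1[[z]]$ be the coordinates of an $\BF_q$-basis of solutions. We can compute them to any polynomially bounded precision.

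The field $K':=k_1K_0\subset\Quot(k_1[[z]])$ has constant field $k_1$ and is separable of degree $\le hg$ over $k_1(x)$. If $e=0$, it is $k_1$ and we are done. So let $e\ge1$, and suppose for the moment that $g$ is known.

\medskip{\it Step 2: A generator of small height:}
For $0\le j\le(mhg)^2$ consider $\eta:=X_0+\sum_iX_1^{ij}\eta_i$. Two distinct embeddings of $K'$ over $k_1(x)$ agree on $\eta$ for at most $m^2$ values of~$j$. So for some $j$ we have $K'=k_1(x,\eta)$. Suppose that this $j$ is known as well.

Let $\hgt$ be the absolute logarithmic Weil height over $k_1(x)$, normalized so that a tuple of coprime polynomials has its degree as its height. The equation $\sigma(\xi)=B\xi$ gives $(q-1)\hgt(1:\xi)\le\hgt(1:B)$. Thus $\hgt(1:X_0:\eta)$ is at most an explicit polynomial in $s$ and~$g$. By Gauss's lemma, the product $\prod_\iota(Y-\iota\eta-T\iota X_0)$ over all embeddings $\iota$ of $K'$ over $k_1(x)$ is proportional to a polynomial $\tilde Q\in k_1[x,T,Y]$ whose degree in $x$ is $[K':k_1(x)]\cdot\hgt(1:X_0:\eta)$.

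The irreducible polynomial $Q\in k_1[x,Y]$ with $Q(x,\eta)=0$ divides $\tilde Q(x,0,Y)$. Differentiating the identity $\tilde Q(x,T,\eta+TX_0)=0$ at $T=0$ gives a relation
\begin{equation}\label{Embed}
Q_1(x,\eta)+Q_2(x,\eta)X_0=0\qquad\text{with $Q_2\ne0$ and $\deg_YQ_i<\deg_YQ$.}
\end{equation}
So $Q$, $Q_1$ and $Q_2$ have degree at most an explicit polynomial $\Delta$ in $s$ and~$g$. The polynomial $Q$ presents~$K'$, and any relation (\ref{Embed}) describes the embedding of~$K$.

\medskip{\it Step 3: Recognition:}
Let $y$ be the value at $(x,\eta,X_0)$ of a polynomial over $k_1$ of degree $\le\Delta+1$. The height of~$y$, and hence the degree of its irreducible equation over $k_1[x]$, is at most an explicit polynomial $\Delta'$ in $s$ and~$g$. If $y\ne0$, it divides the non-zero constant term of that equation in $k_1[[z]]$. So $y$ vanishes to order at most $\Delta'$ at $z=0$. Therefore linear algebra on the series modulo $(z)^{\Delta'+1}$ finds all relations of degree $\le\Delta+1$ between $x$, $\eta$ and~$X_0$. We obtain $Q$ as a relation of least degree between $x$ and~$\eta$, and then a relation (\ref{Embed}).

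\medskip{\it Step 4: Verification:}
Run Step 3 with the trial values $g=1,2,\ldots$ and all corresponding~$j$. Discard a result unless $Q$ is absolutely irreducible, $\partial Q/\partial Y\ne0$, and $f(-Q_1/Q_2,x)=0$ in the field presented by~$Q$. Any remaining result is a finite separable extension $K''$ of~$K$. Use Theorem \ref{SolveAll} to compare the ranks of $\Sol(K'')$ and $\Sol$, and stop when they agree. The two modules are then equal, because $\Sol/\Sol(K'')$ is torsion free. By Steps 2 and 3 this happens at the latest when the trial value reaches the true~$g$.
\end{proof}

\begin{Thm}\label{Explicit}
Let $\phi$ and $\psi$ be Drinfeld $A$-modules over~$K$.
\begin{enumerate}
\item[(a)] One can find a finite separable extension $K'$ with $\Hom_{K'}(\phi,\psi)=\Hom_\oK(\phi,\psi)$, and the data of Theorem \ref{HomK} over~$K'$, in time polynomial in $s$ and in the least degree of such an extension.
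\item[(b)] If $\End_\oK(\phi)$ is commutative, in particular if $\phi$ has generic characteristic, then (a) with $\psi=\phi$ takes time polynomial in~$s$.
\item[(c)] For every $\phi$, a field over which the center of $\End_\oK(\phi)$ is defined, a basis of this center and its multiplication table can be found in time polynomial in~$s$.
\end{enumerate}
\end{Thm}

\begin{proof}
Part (a) is Proposition \ref{Split} followed by Theorem \ref{HomK}.

Let $w_1,\ldots,w_m$ come from a $K$-form of a generating set of $\End_\oK(\phi)$. The center is the solution module of (\ref{HomSys}) with the additional linear equations $Pw_j=w_jP$. It is an integral domain whose fraction field has degree $\le r$ over $\BF_q(t)$, as does every subfield of the endomorphism algebra of a Drinfeld $\BF_q[t]$-module of rank~$r$. The Galois group of its field of definition acts faithfully on this fraction field, fixing $\BF_q(t)$. So $g\le r$ for this system. This proves (b), and (c) follows by the same argument as (a).
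\end{proof}

The following examples explain the form of these results. In all of them $A=\BF_q[t]$ and $K=\BF_q(\theta)$.

\begin{Ex}\label{ExCoeff}
Let $r\ge3$, put $\beta:=\tau^2-1$, and define
$$\psi_t:=(\tau^{r-2}-\theta)\beta+\tau,\qquad\phi_t:=\beta(\tau^{r-2}-\theta)+\tau.$$
For fixed $q$ this input has length polynomial in~$r$. Since $\beta\psi_t=\phi_t\beta$, the two modules are isogenous over~$K$. We claim that every isogeny $u\colon\phi\to\psi$ in $K[\tau]$ has a coefficient of degree $\ge q^r$ in~$\theta$.

The constant coefficient embeds $\End_K(\psi)$ into the integral closure of $\BF_q[\theta]$ in~$K$. So $\End_K(\psi)=A$, and $u\beta=\psi_a$ for some $a\in A$, which we may take to be monic. In particular $u$ has coefficients in $\BF_q[\theta]$. On $\ker\beta=\BF_{q^2}$ the element $\psi_t$ acts as~$\tau$, so $n:=\deg a\ge2$. Now $\psi_t$ is the sum of $-\theta\beta$ and of a monic element of $\BF_q[\tau]$ of degree $r>2$. Hence the coefficient of $\tau^{r(n-1)+2}$ in $\psi_a$ is $-\sum_{i<n}\theta^{q^{ri}}$ plus a constant. It is the difference of two coefficients of~$u$, which proves the claim.
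\end{Ex}

\begin{Ex}\label{ExField}
For $\phi_t=\theta\tau^r$, the element $y\tau$ is an endomorphism whenever $y^{q^r-1}=\theta^{q-1}$. Ramification at $\theta=0$ shows that $g\ge(q^r-1)/(q-1)$. So Theorem \ref{Explicit} (b) needs its hypothesis. In generic characteristic, the isomorphisms $y$ from $\theta+\tau^r$ to $\theta+\theta\tau^r$ satisfy $\theta y^{q^r-1}=1$ and have degree $q^r-1$ over~$K$.
\end{Ex}

\begin{Ex}
For $\phi_t=\theta+\tau^2$ we have $\End_\oK(\phi)=\BF_{q^2}[t]$. So any algorithm for Theorem \ref{Explicit} (b) must in particular construct extensions of finite fields.
\end{Ex}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Comparing two Anderson motives}
\label{Compare}

Fix an $\BF_q$-algebra homomorphism $A\to K$ and let $I$ be the kernel of $A\otimes_{\BF_q}K\to K$. An \emph{$A$-motive} over $K$ is a finitely generated projective $A\otimes_{\BF_q}K$-module $M$ together with an isomorphism $\sigma^*M\to M$ outside the zero locus of~$I$; see \cite{And1}, \cite{Har}. It need not be effective, pure or semisimple. As input it is given, in a basis over $K[t]$, by the matrix $\Phi\in\GL_r(K(t))$ of this isomorphism and by the matrices of the generators of~$A$. An \emph{isogeny} is a homomorphism whose matrix is square with non-zero determinant. If there is an isogeny in one direction, there is one in the other (Hartl \cite[\S5]{Har}).

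\begin{Thm}\label{Motives}
For $A$-motives $M$ and $M'$ over $K$ one can, in polynomial time,
\begin{enumerate}
\item[(a)] find a basis of $\Hom_K(M,M')$ over $\BF_q[t]$;
\item[(b)] find the rank of $\Hom_\oK(M,M')$ and a $K$-form of a generating set;
\item[(c)] decide whether $M$ and $M'$ are isogenous over~$K$, and whether they are isogenous over~$\oK$.
\end{enumerate}
\end{Thm}

\begin{proof}
Homomorphisms are again the solutions of a system of the shape (\ref{HomSys}). So (a) and (b) are cases of Theorem \ref{SolveAll}.

For (c) let $K'$ be $K$ or~$\oK$, and assume that $M$ and $M'$ have the same rank. By (a) or (b) we can find matrices over $K[t]$ with the same $\oK(t)$-span as $\End_{K'}(M\oplus M')$. Their $K(t)$-span $\CE$ is an algebra containing the projectors $\pi$ and $\pi'$ onto the two summands. Since $\BF_q[t]$ is infinite, a module of homomorphisms is Zariski dense in its span. So $M$ and $M'$ are isogenous over $K'$ if and only if the block $\pi\CE\pi'$ contains an invertible matrix, and in that case so does $\pi'\CE\pi$.

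Using a basis of $K$ over $k(x)$, view $\CE$ as an algebra of matrices over $k(x,t)$. Compute a spanning set of it which contains $\pi$ and~$\pi'$, and whose members have entries in $k[x,t]$ and each lie in one of the four blocks. For a point $y\in k_1^{e+1}$ over a finite extension $k_1$ of~$k$, let $\CE_y$ be the $k_1$-algebra generated by their values at~$y$.

Suppose that $\CE_y\pi\cong\CE_y\pi'$ as left $\CE_y$-modules. Then $\pi\CE_y\pi'$ contains an invertible block. It is the value at $y$ of an element of $\pi\CE\pi'\otimes_kk_1$ with polynomial entries. So the determinant does not vanish identically on $\pi\CE\pi'$, and the motives are isogenous.

Conversely, suppose that they are isogenous. In each off-diagonal block form the linear combination of the spanning matrices with indeterminate coefficients. The product of the two determinants is a non-zero polynomial whose total degree is at most an explicit, polynomially bounded~$\Delta$. Take $|k_1|>\Delta$ and a grid in $k_1^{e+1}$ with $\Delta+1$ values in each coordinate. At some point $y$ of the grid the polynomial remains non-zero. Hence there are invertible blocks $P\in\pi\CE_y\pi'$ and $P'\in\pi'\CE_y\pi$. Then $PP'$ and $P'P$ are units of the finite algebras $\pi\CE_y\pi$ and $\pi'\CE_y\pi'$. So right multiplication by $P$ is an isomorphism $\CE_y\pi\to\CE_y\pi'$.

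It therefore suffices to run the isomorphism test of Brooksbank and Luks \cite{BL} at each of the $(\Delta+1)^{e+1}$ points of the grid.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
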